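\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\title[Spectral transition for the long range Maryland model]{Sharp spectral transition for the Maryland model with long range interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Anderson localization, singular continuous spectrum, the Maryland model.}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\mes}{\operatorname{mes}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{abstract}
We identify the pure point and singular continuous parts of the long range Maryland model on $\Z^d$ for every analytic hopping, every coupling, every phase, and every frequency with at most exponentially strong resonances. In dimension one we locate the transition explicitly for meromorphic symbols. For power law hopping, we prove localization at every coupling under an optimal condition on the decay exponent.
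\end{abstract}

\maketitle

\section{Introduction and main result}

The spectral type of a quasi-periodic operator depends on the arithmetic of its frequency. Diophantine frequencies favor Anderson localization, that is, pure point spectrum with exponential decay of the eigenfunctions. Frequencies close to rationals favor singular continuous spectrum. We refer to \cite{MJ} for background.

A basic example is the Maryland model
\[
H=\lambda\tan\pi(x+n\omega)\delta_{nn'}+\Delta
\]
of Grempel, Fishman and Prange \cite{GFP}. Localization for Diophantine $\omega$ was proved in \cite{BLS,FP,S}. On $\Z$, Jitomirskaya and Liu \cite{JL} found the spectral decomposition for all parameters. The transition takes place where the Lyapunov exponent equals an index $\delta(\omega,x)$, which for almost every $x$ is
\begin{equation}\label{beta}
\beta=\limsup_{|k|\to\infty}\frac{1}{|k|}\log\frac1{\|k\cdot\omega\|}.
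\end{equation}
See also \cite{HJY}, and \cite{JK24} for monotone potentials. These sharp results concern nearest neighbor hopping in dimension one.

The long range model is the operator
\begin{equation}\label{H}
H(x)=\tan\pi(x+n\cdot\omega)\delta_{nn'}+S_\phi,\qquad S_\phi(n,n')=\hat\phi(n-n'),
\end{equation}
on $\ell^2(\Z^d)$, where $\phi$ is a real continuous function on $\T^d$. The coupling constant is included in $\phi$. Throughout, $1,\omega_1,\ldots,\omega_d$ are rationally independent, and $x$ is \emph{admissible}: $x+n\cdot\omega\notin\frac12+\Z$ for all $n$.

For $d=1$ and small analytic $\phi$, Shi and Yuan \cite{SY} used Green's function estimates to prove Anderson localization at a fixed phase for almost every Diophantine $\omega$. The exact solution of Figotin and Pastur \cite{FP} gives localization in any dimension and at any coupling when $\omega$ is far enough from resonance. They also have one-dimensional results on the absence of absolutely continuous spectrum and on singular continuous spectrum; see \cite[\S18]{PF}. Recently, Cao \cite{C} treated monotone potentials on $\Z$ with $|\hat\phi(n)|\le\epsilon e^{-\rho|n|}$. For the tangent, that theorem gives localization when $\beta<\rho$ and $\epsilon$ is small, and the paper asks whether a sharp arithmetic transition exists for such long range operators. For hopping of order $|n|^{-r}$ and frequencies with Diophantine exponent $\tau<r$, Cao, Shi and Wang \cite{CSW} proved localization for Lipschitz monotone potentials at small coupling. This improved \cite{SW} and left the endpoint $r=\tau$ open.

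For the operator (\ref{H}) with analytic $\phi$, we replace the sufficient conditions above by a necessary and sufficient one. Let
\[
f_E(\theta)=\frac1\pi\arctan(E-\phi(\theta)),\qquad \kappa(E)=\int_{\T^d}f_E(\theta)\,d\theta .
\]
The map $\kappa:\R\to(-\frac12,\frac12)$ is an increasing diffeomorphism. So for each $n\in\Z^d$ there is a unique $E_n=E_n(x)$ with $\kappa(E_n)=x+n\cdot\omega \bmod 1$. Define
\[
\cP=\Big\{E\in\R\ \Big|\ \sum_{k\ne0}\frac{|\hat f_E(k)|^2}{\|k\cdot\omega\|^2}<\infty\Big\},\qquad
\gamma(E)=\liminf_{|k|\to\infty}\frac1{|k|}\log\frac{\|k\cdot\omega\|}{|\hat f_E(k)|}.
\]
Neither depends on $x$, and $\{\gamma>0\}\subset\cP\subset\{\gamma\ge0\}$. Our main result is the following.

\begin{thm}\label{t1}
Let $\phi$ be real analytic on $\T^d$. Assume that either
\begin{itemize}
\item[(A)] $\beta<\infty$, with $d$ arbitrary; or
\item[(B)] $d=1$ and $\phi$ is a rational function of $e^{2\pi i\theta}$, with $\omega$ any irrational number.
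\end{itemize}
Then for every admissible $x$ the spectrum of $H(x)$ is $\R$, and the projections onto its pure point, singular continuous and absolutely continuous subspaces are
\begin{equation}\label{dec}
P_{\rm pp}=1_{\cP}(H(x)),\qquad P_{\rm sc}=1_{\R\setminus\cP}(H(x)),\qquad P_{\rm ac}=0.
\end{equation}
The eigenvalues are simple, and they are exactly those $E_n(x)$ which lie in $\cP$. The eigenfunction $\xi$ of an eigenvalue $E$ decays exponentially if and only if $\gamma(E)>0$. In that case $\limsup_{|m|\to\infty}|m|^{-1}\log|\xi_m|\le-\gamma(E)$.
\end{thm}

There is no smallness assumption and no exceptional phase, and the critical energies $\gamma(E)=0$ are included. Case (B) covers every hopping of finite range on $\Z$. If $\beta=0$, then $\gamma>0$ everywhere, and we recover the theorem of \cite{SY} in the stronger form given by \cite{FP}. The new content lies in the resonant regime. To our knowledge, for $d\ge2$ the theorem is new even for the Laplacian, where both spectral types do occur (Remark \ref{rlap}).

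For $d=1$ the transition has a geometric description. Let $R\in(0,\infty]$ be maximal such that $\phi$ is meromorphic in the strip $2\pi|\im\theta|<R$, and let
\begin{equation}\label{L}
L(E)=\inf\{2\pi|\im\theta|\ :\ \theta\text{ is in this strip and }\phi(\theta)=E+i\},
\end{equation}
with $L(E)=R$ if there is no such $\theta$. We assume that $\phi$ has minimal period $1$. If the minimal period is $1/s$, then $H(x)$ is a direct sum of $s$ operators of this kind with frequency $s\omega$.

\begin{thm}\label{t2}
Let $d=1$, let $\omega$ be irrational, and let $\phi$ be real analytic with minimal period $1$. For every admissible $x$, the spectrum is $\R$ and $P_{\rm ac}=0$. Moreover:
\begin{itemize}
\item[(i)] For every admissible $x$, $H(x)$ satisfies Anderson localization on $\{E: L(E)>\beta\}$, with decay rate at least $L(E)-\beta$.
\item[(ii)] For almost every $x$, $H(x)$ is purely singular continuous on the set $\{E: L(E)<\min(\beta,R)\}$. If $E$ is in this set and the infimum (\ref{L}) is attained at only one point modulo $1$, then $E$ is not an eigenvalue for any $x$.
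\item[(iii)] If $\beta=\infty$, then $H(x)$ is purely singular continuous for almost every $x$.
\end{itemize}
\end{thm}

Thus the transition is exactly at $L(E)=\beta$ whenever $\beta\le R$. In particular this holds for all $\omega$ when $R=\infty$, for instance for finite range hopping and for $\hat\phi(n)=\epsilon e^{-\rho|n|}$. For the tangent potential, Theorems \ref{t1} and \ref{t2} answer the question in \cite{C}.

Our last result concerns slowly decaying hopping.

\begin{thm}\label{t3}
Let $d\ge1$ and $\|k\cdot\omega\|\ge c|k|^{-\tau}$ for all $k\ne0$.
\begin{itemize}
\item[(i)] If $\hat\phi(k)=O(|k|^{-r})$ with $r>\tau$, then for every admissible $x$, $H(x)$ has an orthonormal basis of eigenfunctions $\xi^{(n)}$ with eigenvalues $E_n$. For $0\le s<r-\tau$, the sums $\sum_m(1+|m-n|)^s|\xi^{(n)}_m|$ are bounded uniformly in $x$ and $n$ as long as $E_n$ stays in a bounded set.
\item[(ii)] If $r>\tau/2$ and $\liminf_{|k|\to\infty}|k|^r\|k\cdot\omega\|<\infty$, then there is a real continuous $\phi$ with $\hat\phi(k)=O(|k|^{-r})$ such that the operator (\ref{H}) with symbol $\epsilon\phi$ has no eigenvalues, for all $\epsilon\neq0$ and all admissible $x$.
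\end{itemize}
\end{thm}

For the tangent, (i) removes the smallness assumption of \cite{CSW}. By (ii), the endpoint $r=\tau$ fails at every coupling when $\liminf|k|^\tau\|k\cdot\omega\|<\infty$. For almost every $\omega$, (i) applies to every $r>d$, and (ii) applies to $r=d$ by Dirichlet's theorem.

We do not treat $d\ge2$ with $\beta=\infty$. For $d=1$, $\beta=\infty$ and general analytic $\phi$, formula (\ref{dec}) can fail at special phases (Remark \ref{ranosov}).

As in \cite{GFP,FP,S,JL}, we start from the Cayley transform, which turns the eigenvalue problem into a multiplicative cohomological equation. Two difficulties remain. First, an eigenfunction gives only a measurable solution of that equation. We use the sparseness of the resonances to obtain an $L^2$ solution of the additive equation. Second, we must prove completeness on $\cP$ at every phase. This set may have empty interior, and the solutions are only known to lie in $L^2$, so they cannot be paired with generalized eigenfunctions. We work instead at scales free of strong resonances. There we use approximate eigenfunctions whose low Fourier modes come from $E_n$ and whose high modes come from the nearest point of a compact subset of $\cP$.

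Section 2 recalls the Cayley transform. Section 3 treats the cohomological equation, and Section 4 gives lower bounds for $\hat f_E(k)$. The scales are constructed in Section 5. Theorems \ref{t1} and \ref{t2} are proved in Section 6, and Theorem \ref{t3} in Section 7.

Our notation is as follows. We write $\|t\|={\rm dist}(t,\Z)$, $|k|=\sum_j|k_j|$, $\langle k\rangle=1+|k|$, $e(t)=e^{2\pi it}$ and $e_k(\theta)=e(k\cdot\theta)$. We identify $\ell^2(\Z^d)$ with $L^2(\T^d)$ through $\delta_k\mapsto e_k$. Inner products are linear in the first variable. For $s\geq0$, $\cA^s$ is the Banach algebra with norm $\|w\|_{(s)}=\sum_k\langle k\rangle^s|\hat w(k)|$. We put
\[
Dh=h(\cdot+\omega)-h,\qquad f^{(m)}=\sum_{l=0}^{m-1}\big(f(\cdot+l\omega)-\hat f(0)\big).
\]
For $d=1$, $p_n/q_n$ are the convergents of $\omega$. Thus $\frac1{2q_{n+1}}<|q_n\omega-p_n|<\frac1{q_{n+1}}$ and $\beta=\limsup q_n^{-1}\log q_{n+1}$. Constants $C$ may change from line to line.

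\section{The Cayley transform}

The facts in this section are classical \cite{GFP,FP,S}. We include the short proofs. They hold for every real continuous $\phi$.

On $L^2(\T^d)$, $S_\phi$ is multiplication by $\phi$. Let
\[
(Wc)(\theta)=e(x)c(\theta+\omega),\qquad T=\tfrac12(1+W),\qquad b_z=1-i(z-\phi).
\]
For real $E$ we have $\overline{b_E}=e(f_E)b_E$, $1/b_E=\frac12(1+e(f_E))$ and $\|1/b_E\|_2^2=\pi\kappa'(E)\le 1$.

\begin{lem}\label{lcay}
The operator $T$ maps $L^2$ bijectively onto the domain of $H=H(x)$. For $E\in\R$, we have $HTc=ETc$ if and only if
\begin{equation}\label{coh}
e(x)c(\theta+\omega)=e(f_E(\theta))c(\theta).
\end{equation}
If $h\in L^2$ is real and $c=e_ne(h)$, then
\begin{equation}\label{quasi}
\|(H-E_n)Tc\|_2+\|Tc-c/b_{E_n}\|_2\le C(1+|E_n|)\,\|f_{E_n}-\kappa(E_n)-Dh\|_2,
\end{equation}
where $C$ depends only on $\phi$.
\end{lem}

\begin{proof}
Let $V$ be the potential. Since $(1-i\tan\pi t)^{-1}=\frac12(1+e(t))$, we have $T=(1-iV)^{-1}$ and $VT=\frac i2(1-W)$. Hence
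\begin{equation}\label{cay}
(H-z)T=\tfrac i2\big(1+i(z-\phi)-b_zW\big).
\end{equation}
For $z=E\in\R$ the right side is $\frac i2b_E(e(f_E)-W)$. This proves the first two claims. For (\ref{quasi}), use also $Tc-c/b_E=\frac12(W-e(f_E))c$ and $Wc=e(\kappa(E_n)+Dh)c$.
\end{proof}

For $N\ge1$ let
\[
h_E^N=\sum_{0<|k|\le N}\frac{\hat f_E(k)}{e(k\cdot\omega)-1}\,e_k,\qquad f_E^{>N}=\sum_{|k|>N}\hat f_E(k)e_k .
\]
These functions are real, and
\begin{equation}\label{split}
f_E=\kappa(E)+Dh_E^N+f_E^{>N}.
\end{equation}
For $E\in\cP$, $h^N_E$ converges in $L^2$ to a function $h_E$ with $Dh_E=f_E-\kappa(E)$.

\begin{lem}\label{leig}
The spectrum of $H(x)$ is $\R$. A point $E\in\cP$ is an eigenvalue if and only if $E=E_n$ for some $n$. The eigenspace is then spanned by $T(e_ne(h_E))=e_ne(h_E)/b_E$.
\end{lem}

\begin{proof}
Take $h=h^N_{E_n}$ in (\ref{quasi}) and let $N\to\infty$. It follows that every $E_n$ is in the spectrum, and these points are dense in $\R$. For $E\in\cP$, write $c=c_1e(h_E)$. Then (\ref{coh}) reads $c_1(\cdot+\omega)=e(\kappa(E)-x)c_1$. The claim follows by comparing Fourier coefficients.
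\end{proof}

\begin{lem}\label{lavg}
For every bounded Borel function $\chi$ and every $n$,
\[
\int_0^1\langle\chi(H(x))e_n,e_n\rangle\,dx=\int_\R\chi(E)\kappa'(E)\,dE .
\]
In particular, a fixed set of Lebesgue measure zero contains no eigenvalue of $H(x)$ for almost every $x$.
\end{lem}

\begin{proof}
Let $\im z>0$ and $\zeta=(1+i(z-\phi))/b_z$, so that $\|\zeta\|_\infty<1$. By (\ref{cay}),
\[
(H(x)-z)^{-1}=i(1+W)\sum_{m\ge0}(W^{-1}\zeta)^mW^{-1}b_z^{-1}.
\]
Each factor $W^{\pm1}$ carries a factor $e(\pm x)$. So the average over $x$ is $i/b_z=(\phi-z-i)^{-1}$. Finally, $\int(\phi-z-i)^{-1}d\theta=\int(E-z)^{-1}\kappa'(E)\,dE$.
\end{proof}

In Sections 3--6, $\phi$ is real analytic. In a small complex neighborhood of $\T^d$ we have $|\im\phi|\le\frac12$, and $\arctan$ and its derivative are bounded on $|\im z|\le\frac12$. Hence there is $\rho>0$ such that
\begin{equation}\label{decay}
|\hat f_E(k)|+|\partial_E\hat f_E(k)|\le Ce^{-2\rho|k|},\qquad E\in\R,\ k\in\Z^d.
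\end{equation}

\section{A regularity theorem for the cohomological equation}

The aim of this section is to show that all eigenvalues lie in $\cP$.

Call a real $f\in L^2(\T^d)$ \emph{solvable} if $e(x)c(\cdot+\omega)=e(f)c$ for some $x\in\R$ and some nonzero $c\in L^2$. By Lemma \ref{lcay}, $f_E$ is solvable if $E$ is an eigenvalue of some $H(x)$. By ergodicity we may take $|c|=1$. Iterating the equation gives constants $\lambda_m$ of modulus one such that
\begin{equation}\label{rigid}
\varepsilon_m:=\|e(f^{(m)})-\lambda_m\|_2=\|c(\cdot+m\omega)-c\|_2\to0\quad\text{as }m\omega\to0\text{ in }\T^d.
\end{equation}

Call a symmetric set $\Lambda\subset\Z^d\setminus\{0\}$ \emph{thin} if the number of its points in the shells $2^j\le|k|<2^{j+1}$ is bounded. The next lemma is a multiplicative analogue of Herman's theorem \cite{He} on the additive equation with lacunary right side.

\begin{lem}\label{lthin}
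Let $f$ be solvable and let $\Lambda$ be thin. If the series $\sum|\hat f(k)|^2\|k\cdot\omega\|^{-2}$ converges over $k\notin\Lambda\cup\{0\}$, then it converges over all $k\ne0$.
\end{lem}

\begin{proof}
The part of $f$ with frequencies outside $\Lambda\cup\{0\}$ equals $Dh$ for a real $h\in L^2$. Replacing $f$ by $f-Dh$ and $c$ by $ce(-h)$, we may assume that this part vanishes.

The set $\Lambda$ is a finite union of sequences with $|k_{l+1}|\ge4|k_l|$. In such a sequence, a sum $k_l+k_{l'}$ determines $\{l,l'\}$. Expanding the square gives the classical inequality $\|G\|_4\le C_1\|G\|_2$ for all $G$ with frequencies in $\Lambda$. For real $G$ we have $|e(G)-1-2\pi iG|\le2\pi^2G^2$. So, with $\delta=(2\pi C_1^2)^{-1}$, every real $G$ with frequencies in $\Lambda$ satisfies
\begin{equation}\label{sphere}
\|G\|_2=\delta\quad\Longrightarrow\quad\|e(G)-1\|_2\ge\pi\delta .
\end{equation}

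Suppose $\varepsilon_m<\delta$, and let $G_t=f^{(m)}(\cdot+t)-f^{(m)}$ for $t\in\T^d$. Then $\|e(G_t)-1\|_2\le2\varepsilon_m<\pi\delta$, so $\|G_t\|_2\ne\delta$ by (\ref{sphere}). Since $\|G_t\|_2$ is continuous in $t$ and vanishes at $t=0$, it is less than $\delta$ for all $t$. Hence
\[
2\|f^{(m)}\|_2^2=\int_{\T^d}\|G_t\|_2^2\,dt\le\delta^2 .
\]
By (\ref{rigid}) and minimality of the rotation, the integers $m\geq1$ with $\varepsilon_m<\delta$ have bounded gaps. Since $f^{(m+l)}=f^{(m)}+f^{(l)}(\cdot+m\omega)$, the quantity
\[
\|f^{(m)}\|_2^2=\sum_{k\ne0}|\hat f(k)|^2\,\frac{\sin^2(\pi mk\cdot\omega)}{\sin^2(\pi k\cdot\omega)}
\]
is bounded over all $m\ge1$. Take Ces\`aro means in $m$ and apply Fatou's lemma.
\end{proof}

For $d=1$ we also need an estimate at a single resonance. It is in the spirit of the weak mixing criteria for special flows over rotations; see \cite{FW}.

\begin{lem}\label{lone}
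Let $d=1$, let $f$ be real analytic and solvable, and put $\sigma_n=\big(\sum_{j\ne0}|\hat f(jq_n)|^2\big)^{1/2}$. If, for some $C_0\ge1$,
\begin{equation}\label{deg}
\sum_j|j|\,|\hat f(jq_n)|\le C_0\sigma_n
\end{equation}
along a sequence of $n$, then $q_{n+1}\sigma_n$ is bounded along that sequence.
\end{lem}

\begin{proof}
Suppose that $q_{n+1}\sigma_n\to\infty$ along a subsequence. Write $q=q_n$, $q'=q_{n+1}$ and $\delta=(8C_0)^{-1}$. Since $q\sigma_n\to0$, we can choose positive multiples $m$ of $q$ with $m\sigma_n\to\delta$. Then $m/q'\to0$ and $\|m\omega\|\le m/(qq')\to0$.

For $k\neq0$, the $k$-th Fourier coefficient of $f^{(m)}$ is $d_m(k)\hat f(k)$, where $d_m(k)=\sum_{l=0}^{m-1}e(lk\omega)$. For multiples of $q$ we have
\[
|d_m(jq)-m|\le\pi m^2|j|/q'.
\]
If $q\nmid k$ and $|k|\le q'/2$, then $\|k\omega\|\ge\frac1{2q}$, and therefore
\[
|d_m(k)|\le\pi q|k|\,\|m\omega\|\le\pi|k|m/q'.
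\]
The bound $|d_m(k)|\le\pi|k|m/q'$ is trivial for $|k|>q'/2$. Using (\ref{deg}), we get
\[
\Big\|f^{(m)}-m\sum_{j\ne0}\hat f(jq)e_{jq}\Big\|_\infty\le\frac{\pi m}{q'}\Big(C_0m\sigma_n+\sum_k|k||\hat f(k)|\Big)\to0 .
\]
Thus $\|f^{(m)}\|_2\to\delta$, and eventually $\|f^{(m)}\|_\infty\le\frac14$. Then
\[
|e(f^{(m)}(\theta))-e(f^{(m)}(\theta'))|\ge4|f^{(m)}(\theta)-f^{(m)}(\theta')|.
\]
Taking $L^2$ norms in $(\theta,\theta')$ gives $2\varepsilon_m\ge4\sqrt2\,\|f^{(m)}\|_2$. This contradicts (\ref{rigid}).
\end{proof}

\begin{cor}\label{cnon}
Let $d=1$, and let $k_j=q_{n_j}$, where $q_{n_j}^{-1}\log q_{n_j+1}\to\beta$. If
\begin{equation}\label{low}
\limsup_{j\to\infty}k_j^{-1}\log|\hat f_E(k_j)|>-\beta,
\end{equation}
then $E$ is not an eigenvalue of any $H(x)$.
\end{cor}

\begin{proof}
Along a subsequence of $(n_j)$ we have $\sigma_n\ge e^{-Bq_n}$ for some finite $B<\beta$, and so $q_{n+1}\sigma_n\to\infty$. Fix an integer $J>B/\rho$. By (\ref{decay}), the terms with $|j|>J$ in (\ref{deg}) contribute at most $Ce^{-Bq_n}$. The other terms contribute at most $2J^2\sigma_n$. By Lemma \ref{lone}, $f_E$ is not solvable.
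\end{proof}

We come to the regularity theorem.

\begin{thm}\label{treg}
Assume {\rm(A)} or {\rm(B)}. If $f_E$ is solvable, then $E\in\cP$.
\end{thm}

\begin{proof}
In case (A) there is $B$ such that
\begin{equation}\label{B}
\|k\cdot\omega\|\ge e^{-B|k|},\qquad k\ne0.
\end{equation}
Let $\Lambda=\{k\ne0:\|k\cdot\omega\|<e^{-\rho|k|}\}$. If $k\ne k'$ are points of $\Lambda$ with $|k|,|k'|\ge2^j$, then $e^{-B|k-k'|}\le2e^{-\rho2^j}$. So $|k-k'|\ge\rho2^j/(2B)$ for large $j$, and a volume count shows that $\Lambda$ is thin. By (\ref{decay}), Lemma \ref{lthin} applies.

In case (B), $e(f_E)=\overline{b_E}/b_E$ is a rational function of $e(\theta)$ with modulus one and winding number zero on the circle. It is therefore a constant times a quotient of two finite Blaschke products of equal degree. Taking logarithms, we get
\[
2\pi k|\hat f_E(k)|=\Big|\sum_{l=1}^J\pm z_l^k\Big|,\qquad k\ge1,
\]
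with fixed signs and $|z_l|\le\lambda<1$. Let $q=q_n$ be large and $s_j=\sum_l\pm z_l^{jq}$. The polynomial $\prod_l(t-z_l^q)$ gives a recurrence $s_j=\sum_{l=1}^J\alpha_ls_{j-l}$ for $j>J$, where $\sum_l|\alpha_l|\le C\lambda^q<\frac12$. By induction,
\[
|s_j|\le(C\lambda^q)^a\max_{1\le l\le J}|s_l|,\qquad aJ<j\le(a+1)J .
\]
It follows that $\sum_{j>J}j|\hat f_E(jq_n)|\le C\lambda^{q_n}\sigma_n$. Thus (\ref{deg}) holds for all large $n$, and Lemma \ref{lone} gives
\begin{equation}\label{rat}
q_{n+1}\sum_{j>J}|\hat f_E(jq_n)|\le C\lambda^{q_n}.
\end{equation}
The set $\Lambda=\{jq_n:1\le|j|\le J,\ n\ge0\}$ is thin, because $q_{n+2}\ge2q_n$. By Legendre's theorem, if $k>0$ and $\|k\omega\|<\frac1{2k}$, then $k=jq_n$ and $\|k\omega\|=j|q_n\omega-p_n|>\frac1{2q_{n+1}}$ for some $j,n$. By (\ref{decay}) and (\ref{rat}), $\sum_{k\notin\Lambda\cup\{0\}}|\hat f_E(k)|/\|k\omega\|<\infty$. So Lemma \ref{lthin} applies again.
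\end{proof}

\section{Fourier coefficient estimates}

Here we prove the lower bounds needed to apply Corollary \ref{cnon}. They are not used for Theorem \ref{t1}. We use the following form of the Riemann--Lebesgue lemma: if $a$ is real analytic and nonconstant on an interval $I$ and $w\in L^1(I)$, then $\int_Iw\,e(ka)\to0$ as $k\to\infty$.

\begin{prop}\label{pmer}
Let $d=1$ and let $\phi$ have minimal period $1$. For every $E$,
\begin{equation}\label{up}
\limsup_{k\to\infty}k^{-1}\log|\hat f_E(k)|\le-L(E).
\end{equation}
Given any sequence $k_j\to\infty$, for almost every $E$ with $L(E)<R$,
\begin{equation}\label{eq}
\limsup_{j\to\infty}k_j^{-1}\log|\hat f_E(k_j)|=-L(E).
\end{equation}
Moreover, (\ref{eq}) holds at every $E$ for which the infimum (\ref{L}) is attained at exactly one point modulo $1$.
\end{prop}

\begin{proof}
The function $2\pi i\,\partial_\theta f_E$ is the logarithmic derivative of $(\phi-E+i)/(\phi-E-i)$. It is meromorphic for $2\pi|\im\theta|<R$, and its poles are the roots of $\phi=E\pm i$. Complex conjugation exchanges these two sets of roots. Shifting the contour gives (\ref{up}).

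Let $L(E)<R'<R$, with no root on the line $2\pi\im\theta=R'$. The residue theorem gives
\begin{equation}\label{res}
2\pi k|\hat f_E(k)|=\Big|\sum_l\pm e(k\theta_l)+O(e^{-kR'})\Big|.
\end{equation}
Here $\theta_l$ runs, modulo $1$ and with multiplicity, over the roots of $\phi=E\mp i$ in $0<2\pi\im\theta<R'$. The lowest of these roots correspond bijectively to the points where (\ref{L}) is attained. If there is only one such point, (\ref{eq}) follows.

In general, discard the countably many $E$ for which $E\pm i$ is a critical value of $\phi$. Near any other $E$, the roots are simple and depend analytically on $E$. The imaginary parts of two roots agree either identically or on a discrete set. So, up to a countable set, $\{L<R\}$ is covered by countably many bounded intervals $I$ on which the lowest roots are
\[
\theta_l(E)=a_l(E)+\frac{iL(E)}{2\pi},\qquad 1\le l\le J,
\]
with real analytic $a_l$. By (\ref{res}), for each $E\in I$,
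\[
2\pi ke^{kL(E)}|\hat f_E(k)|=|P_k(E)|+o(1),\qquad P_k=\sum_{l=1}^J\pm e(ka_l).
\]
Suppose that $a_l-a_{l'}$ is a constant $a$. Then $\phi(\theta+a)-\phi(\theta)$ equals $0$ or $\pm2i$ along an arc, and hence everywhere. It is real on $\R$, so it is $0$. Thus $a\in\Z$ and $l=l'$. By the Riemann--Lebesgue lemma, $\int_Z|P_k|^2\to J\mes Z$ for every measurable $Z\subset I$. For $Z=\{E\in I:P_{k_j}(E)\to0\}$, dominated convergence then gives $\mes Z=0$.
\end{proof}

Next we give a weaker bound which needs no meromorphic continuation. In any dimension, the functions
\[
G_k(E)=\partial_E\hat f_E(k)=\frac1\pi\int_{\T^d}\frac{e_{-k}(\theta)\,d\theta}{1+(E-\phi(\theta))^2}
\]
are holomorphic on the connected open set $\Omega=\mathbb C\setminus(\phi(\T^d)\pm i)$, and locally bounded there uniformly in $k$. Let $M_0=\|\phi\|_\infty+2$ and $Y=[-M_0,M_0]\cup\{|E|=M_0\}\subset\Omega$.

\begin{lem}\label{lprop}
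For every bounded interval $I$ and every $\eta>0$ there are $C,\alpha>0$ such that, for all $k$ and $0<t\le1$,
\[
\mes\{E\in I:|\hat f_E(k)|\le t\}\ge\eta\quad\Longrightarrow\quad \max_Y|G_k|+\|G_k\|_{L^2(\R)}\le Ct^\alpha .
\]
\end{lem}

\begin{proof}
The functions $E\mapsto\hat f_E(k)$ are holomorphic and uniformly bounded on $0\le\im E\le\frac12$. Fix a closed disc in the interior of this strip. Seen from the disc, the harmonic measure of a subset of $I$ of measure at least $\eta$ is bounded below. By the two constants theorem, $|\hat f_E(k)|\le Ct^{\alpha}$ on the disc. Cauchy's estimate gives the same bound for $G_k$ on a smaller disc. A second use of the two constants theorem, in a relatively compact subdomain of $\Omega$, carries the bound to $Y$ with a smaller $\alpha$. The $L^2$ bound follows from the maximum principle for $E^2G_k(E)$ on $|E|\ge M_0$.
\end{proof}

\begin{prop}\label{pgen}
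Let $d=1$, let $\phi$ have minimal period $1$, and let $k_j\to\infty$. Then for almost every $E$,
\[
\limsup_{j\to\infty}k_j^{-1}\log|\hat f_E(k_j)|>-\infty .
\]
\end{prop}

\begin{proof}
If the claim fails, Lemma \ref{lprop} gives $k_j^{-1}\log\|G_{k_j}\|_{L^2(\R)}\to-\infty$. So it suffices to show that $\|G_k\|_{L^2(\R)}\ge e^{-Ck}$ for large $k$.

Let $\nu_k$ be the image of the measure $e_{-k}\,d\theta$ under $\phi$, and let $\hat\nu_k(\xi)=\int e^{-i\xi t}d\nu_k(t)$. Then $|\hat\nu_k|\le1$. Since $G_k$ is the Poisson integral of $\nu_k$,
\begin{equation}\label{planch}
\|G_k\|_{L^2(\R)}^2=\frac1{2\pi}\int_\R e^{-2|\xi|}|\hat\nu_k(\xi)|^2d\xi .
\end{equation}
Choose an open interval in $\phi(\T)$ containing no critical value, and let $\theta_1(t),\ldots,\theta_J(t)$ be the inverse branches of $\phi$ on it. Since the minimal period is $1$, $\theta_1-\theta_l$ is nonconstant for $l\ne1$. Let $\chi\ge0$ be a nonzero smooth function with compact support in this interval, and let $\chi_k=\chi\,e(k\theta_1)$. Then
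\[
\int\chi_k\,d\nu_k=\sum_{l=1}^J\int\chi|\theta_l'|\,e(k(\theta_1-\theta_l))\,dt\to\int\chi|\theta_1'|\,dt>0 .
\]
We have $|\hat\chi_k|\le C$. Two integrations by parts give $|\hat\chi_k(\xi)|\le C\xi^{-2}$ for $|\xi|\ge C_1k$, if $C_1$ is large. By Fourier inversion, $\int_{|\xi|\le C_1k}|\hat\nu_k|\,d\xi$ is bounded below for large $k$. The Cauchy--Schwarz inequality and (\ref{planch}) finish the proof.
\end{proof}

\section{Nonresonant scales}

Let $\Psi(M)=\max_{0<|k|\le M}\|k\cdot\omega\|^{-1}$. Call a positive integer $N$ \emph{good} if
\begin{equation}\label{good}
\Psi(4N^{d+2})\le e^{\sqrt N}.
\end{equation}

\begin{lem}\label{lgood}
If $d=1$ or $\beta<\infty$, then there are infinitely many good $N$.
\end{lem}

\begin{proof}
Let $\sigma=\frac1{3(d+2)}$. It suffices to find arbitrarily large $M$ with $\Psi(M)\le\exp(M^\sigma)$, since then $N=\lfloor(M/4)^{1/(d+2)}\rfloor$ is good. For $d=1$ take $M=q_n-1$, for which $\Psi(M)\le2q_n$.

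Let $\beta<\infty$, so that (\ref{B}) holds, and suppose that $\Psi(M)>\exp(M^\sigma)$ for all large $M$. Take $M_1$ large and $M_{j+1}=M_j^{2/\sigma}$. Choose $k_1,\ldots,k_{d+1}\in\Z^d$ with
\[
0<|k_j|\le M_j,\qquad\|k_j\cdot\omega\|<\exp(-M_j^\sigma).
\]
By Cramer's rule there is a nontrivial integer relation $\sum_j a_jk_j=0$ with $|a_j|\le M_1^{C}$, where $C=C(d)$. Let $j$ be the first index with $a_j\ne0$. Since $|a_j|\|k_j\cdot\omega\|<\frac12$, we have
\[
e^{-BM_j}\le|a_j|\,\|k_j\cdot\omega\|=\|a_jk_j\cdot\omega\|\le\sum_{l>j}|a_l|\,\|k_l\cdot\omega\|\le dM_1^Ce^{-M_j^2}.
\]
This is false for large $M_1$.
\end{proof}

By (\ref{decay}), for good $N$, all $E\in\R$ and each $s\geq 0$,
\begin{equation}\label{trunc}
\begin{aligned}
\|h_E^N\|_{(s)}+\|\partial_Eh_E^N\|_{(s)}&\le C_se^{\sqrt N},\\
\|f_E^{>N}\|_{(s)}+\|\partial_Ef_E^{>N}\|_{(s)}&\le C_se^{-\rho N}.
\end{aligned}
\end{equation}

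\section{Proof of the spectral transition}

In this section $x$ is any admissible phase, $H=H(x)$, and either $d=1$ or $\beta<\infty$.

We use generalized eigenfunctions in the following form. Let $v\ne0$ have spectral measure $\mu$. Projecting onto the cyclic subspace of $v$ and applying the spectral theorem gives a contraction $\cF:L^2(\T^d)\to L^2(\mu)$. It satisfies $\cF v=1$, and $\cF(Hw)(E)=E\,\cF w(E)$ for $w$ in the domain of $H$. The function $\sum_n\langle n\rangle^{-2d}|\cF e_n|^2$ is $\mu$-integrable. So for $\mu$-almost every $E$,
\[
\psi_E(w)=\sum_n\hat w(n)\,\cF e_n(E)
\]
is a bounded functional on $\cA^d$. It is nonzero for $\mu$-almost every $E$, because $\cF v=1$. For each fixed $w\in\cA^d$, we have $\psi_E(w)=\cF w(E)$ almost everywhere.

In particular, for $\mu$-almost every $E$ and all $n$, $\psi_E((H-E)Te_n)=0$. By (\ref{cay}) and density, $\psi_E(\overline{b_E}c)=\psi_E(b_EWc)$ for all $c\in\cA^d$. Thus the nonzero functional $\ell_E(c)=\psi_E(\overline{b_E}c)$ satisfies
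\begin{equation}\label{inv}
\ell_E(U_Ec)=\ell_E(c)\quad\text{for all }c\in\cA^d,\qquad\text{where }U_E=e(-f_E)W .
\end{equation}

A standard rigidity argument excludes absolutely continuous spectrum.

\begin{lem}\label{lac}
We have $P_{\rm ac}=0$.
\end{lem}

\begin{proof}
For good $N$ let $Q=\lceil e^{2\sqrt N}\rceil$. By Dirichlet's theorem there is an integer $m=m_N\in[1,Q^d]$ with $\max_j\|m\omega_j\|\le1/Q$. Then $m_N\to\infty$. By (\ref{split}) and (\ref{trunc}),
\[
\|f_E^{(m)}\|_{(d)}\le\|h_E^N(\cdot+m\omega)-h_E^N\|_{(d)}+m\|f_E^{>N}\|_{(d)}\le \frac{Ce^{\sqrt N}}Q+CQ^de^{-\rho N}\to0 .
\]
We have $U_E^mc=e(m(x-\kappa(E)))\,e(-f_E^{(m)})\,c(\cdot+m\omega)$. So (\ref{inv}) gives $e(m_N(x-\kappa(E)))\to1$ for $\mu$-almost every $E$. By the Riemann--Lebesgue lemma, the set $\{y:e(m_Ny)\to1\}$ has measure zero. Since $\kappa$ is a diffeomorphism, $\mu$ is singular.
\end{proof}

The next proposition is the central step.

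\begin{prop}\label{ppp}
If the spectral measure $\mu$ has no atoms, then $\mu(\cP)=0$.
\end{prop}

\begin{proof}
Suppose $\mu(\cP)>0$. By Egorov's theorem and inner regularity, there are a compact set $K\subset\cP$ with $\mu(K)>0$, a site $p\in\Z^d$ and a constant $M$ with the following properties. For all $E\in K$, (\ref{inv}) holds and
\begin{equation}\label{K}
\|\psi_E\|\le M,\qquad|\psi_E(e_p)|\ge M^{-1},\qquad\|h_E\|_2\le M.
\end{equation}
Moreover, $t_N:=\sup_{E\in K}\|h_E-h_E^N\|_2\to0$.

Let $N$ be good and large, and let $N_1=N^{d+2}$. All constants below are independent of $N$, of $n$ and of $E\in K$. A quantity is \emph{negligible} if it is $O(N^{-a})$ for every $a$. Put
\[
g_E=e(h_E^N),\qquad u_{n,E}=e_ng_E/b_E,\qquad u_n=u_{n,E_n},
\]
and, for $E\in K$, put $A_n(E)=\ell_E(e_ng_E)$.

\medskip
\emph{Step 1. For each $E\in K$, only one coefficient $A_n(E)$ matters.}

Let $E\in K$. By (\ref{K}), the derivatives of $h_E^N$ of order $a$ are $O(N^{a+d/2})$. So those of $g_E$ and $g_E/b_E$ are $O(N^{a(d+1)})$, and for every integer $a\ge0$,
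\begin{equation}\label{tail}
|\hat g_E(k)|+|\hat u_{0,E}(k)|\le C_a\big(N^{d+1}/\langle k\rangle\big)^a.
\end{equation}
In particular $\|g_E\|_{(d)}\le N^C$ and $|A_n(E)|\le N^C\langle n\rangle^d$. For smooth $w$, expand $w\overline{g_E}/\overline{b_E}$ in its Fourier series. This gives
\begin{equation}\label{exp}
\psi_E(w)=\sum_n\langle w,u_{n,E}\rangle A_n(E).
\end{equation}
By (\ref{split}),
\[
U_E(e_ng_E)=e(x+n\cdot\omega-\kappa(E))\,e(-f_E^{>N})\,e_ng_E .
\]
Hence (\ref{inv}) and (\ref{trunc}) yield
\begin{equation}\label{small}
\|x+n\cdot\omega-\kappa(E)\|\,|A_n(E)|\le N^Ce^{-\rho N},\qquad|n|\le2N_1 .
\end{equation}
For $|n|\le2N_1$ let
\[
K_n=\{E\in K:\|x+n\cdot\omega-\kappa(E)\|\le e^{-\rho N/2}\}.
\]
These sets are disjoint by (\ref{good}). By (\ref{small}), $A_n$ is negligible on $K\setminus K_n$.

Take $w=e_p$ in (\ref{exp}). By (\ref{tail}), the sum over $|n|>N_1$ is negligible. Since $|\psi_E(e_p)|\ge M^{-1}$, each $E\in K$ lies in some $K_n$ with $|n|\le N_1$, and for this $n$,
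\begin{equation}\label{one}
|\langle e_p,u_{n,E}\rangle|\,|A_n(E)|\ge(2M)^{-1}.
\end{equation}
Next take $w=u_{n,E}$ in (\ref{exp}). The numbers $\langle u_{n,E},u_{n',E}\rangle$ are Fourier coefficients of $|b_E|^{-2}$, so they decay exponentially in $|n-n'|$. Thus the sum over $|n'|>2N_1$ is negligible. So is the sum over $|n'|\le 2N_1$ with $n'\neq n$, because $E\notin K_{n'}$. Therefore
\begin{equation}\label{two}
\psi_E(u_{n,E})-\pi\kappa'(E)A_n(E)\quad\text{is negligible on }K_n .
\end{equation}

\medskip
\emph{Step 2. Replacing $E$ by $E_n$.}

Let $\mathcal N=\{n:|n|\le N_1,\ K_n\ne\emptyset\}$. The set $\kappa(K)$ is compact in $(-\frac12,\frac12)$. So the energies $E_n$, $n\in\mathcal N$, stay in a fixed bounded interval, and $|E-E_n|\le Ce^{-\rho N/2}$ on $K_n$. By (\ref{trunc}), $\|h^N_E-h^N_{E_n}\|_{(d)}$ is negligible on $K_n$, and hence so is $\|u_{n,E}-u_n\|_{(d)}$. Since $\kappa'$ is bounded below on $K$, (\ref{one}) and (\ref{two}) give
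\[
1\le C|\langle e_p,u_n\rangle|\,|\psi_E(u_n)|,\qquad E\in K_n,\ n\in\mathcal N .
\]
The vector $u_n$ does not depend on $E$. Squaring and integrating, we obtain
\begin{equation}\label{key}
\mu(K)\le C\sum_{n\in\mathcal N}|\langle e_p,u_n\rangle|^2\int_K|\cF u_n|^2d\mu .
\end{equation}

\medskip
\emph{Step 3. Almost orthogonality.}

For $n\in\mathcal N$ let $w_n=T(e_ng_{E_n})$. By (\ref{quasi}), (\ref{split}) and (\ref{trunc}),
\begin{equation}\label{wn}
\|(H-E_n)w_n\|_2+\|w_n-u_n\|_2\le Ce^{-\rho N}.
\end{equation}
For distinct $n,n'\in\mathcal N$ we have $|E_n-E_{n'}|\ge e^{-\sqrt N}$, by (\ref{good}) and $\kappa'\le1$. Since $H$ is symmetric, $|\langle u_n,u_{n'}\rangle|\le Ce^{\sqrt N-\rho N}$. Also $\|u_n\|_2\le1$ and $\#\mathcal N\le N^C$. So the Gram matrix of $(u_n)_{n\in\mathcal N}$ has norm at most $2$, and
\begin{equation}\label{bessel}
\sum_{n\in\mathcal N}|\langle e_p,u_n\rangle|^2\le2 .
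\end{equation}

\medskip
\emph{Step 4. Each $\cF u_n$ is small on $K$.}

Fix $n\in\mathcal N$. Let $E^*$ be a point of $K$ nearest to $E_n$, and let $\eta=|E^*-E_n|$. Define
\[
h=h^N_{E_n}+(h_{E^*}-h^N_{E^*}),\qquad w=T(e_ne(h)).
\]
Then $\|w-w_n\|_2\le2\pi t_N$, and
\[
f_{E_n}-\kappa(E_n)-Dh=f_{E_n}^{>N}-f_{E^*}^{>N}.
\]
By (\ref{trunc}), the right side has $L^2$ norm at most $C\eta e^{-\rho N}$. So (\ref{quasi}) gives
\[
\int|E-E_n|^2|\cF w(E)|^2d\mu(E)\le\|(H-E_n)w\|_2^2\le C\eta^2e^{-2\rho N}.
\]
If $\eta>0$, we use $|E-E_n|\ge\eta$ on $K$ to get $\int_K|\cF w|^2d\mu\le Ce^{-2\rho N}$. If $\eta=0$, then $\cF w=0$ almost everywhere, because $\mu$ has no atom at $E_n$. In both cases, by (\ref{wn}),
\begin{equation}\label{mass}
\int_K|\cF u_n|^2d\mu\le C(t_N+e^{-\rho N})^2 .
\end{equation}

\medskip
Combining (\ref{key}), (\ref{bessel}) and (\ref{mass}), we get $\mu(K)\le C(t_N+e^{-\rho N})^2$. By Lemma \ref{lgood} we may let $N\to\infty$. Then $\mu(K)=0$, a contradiction.
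\end{proof}

The first two theorems now follow.

\begin{proof}[Proof of Theorem \ref{t1}]
By Theorem \ref{treg}, there is no eigenvalue outside $\cP$. By Proposition \ref{ppp}, $1_\cP(H)$ vanishes on the continuous subspace. Together with Lemma \ref{lac}, this proves (\ref{dec}). Lemma \ref{leig} gives the spectrum, the eigenvalues and their simplicity.

Let $E=E_n\in\cP$, with eigenfunction $\xi=T(e_ne(h_E))=e_ne(h_E)/b_E$. If $0<\gamma'<\gamma(E)$, then $h_E$ lies in the Banach algebra with norm $\sum_ke^{\gamma'|k|}|\hat w(k)|$. So does $\xi$, since $T$ is a diagonal contraction. This proves the decay estimate.

Conversely, suppose that $\xi$ decays exponentially. Then $e(h_E)=e_{-n}b_E\xi$ is real analytic of modulus one. So it equals $e_le(\tilde h)$ for some $l\in\Z^d$ and some real analytic $\tilde h:\T^d\to\R$. The continuous function $f_E-D\tilde h$ takes values in a coset of $\Z$, so it is constant. Thus $|\hat f_E(k)|/\|k\cdot\omega\|$ decays exponentially, and $\gamma(E)>0$.
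\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The first assertion follows from Lemmas \ref{leig} and \ref{lac}. If $L(E)>\beta$, then $\beta<\infty$, and $\gamma(E)\ge L(E)-\beta$ by (\ref{up}). So (i) follows from Theorem \ref{t1}.

Take $k_j$ as in Corollary \ref{cnon}. By Proposition \ref{pmer}, (\ref{low}) holds for almost every $E$ with $L(E)<\min(\beta,R)$. It also holds for every such $E$ at which (\ref{L}) is attained at only one point. If $\beta=\infty$, it holds for almost every $E\in\R$, by Proposition \ref{pgen}. By Corollary \ref{cnon}, none of these energies is an eigenvalue for any $x$. By Lemma \ref{lavg}, the remaining null set contains no eigenvalue for almost every $x$. This proves (ii) and (iii).
\end{proof}

We close the section with four examples.

\begin{rem}\label{rlap}
Let $\phi=2\epsilon\sum_{j=1}^d\cos2\pi\theta_j$ with $\epsilon\ne0$, and let $\beta$ be finite. As $|E|\to\infty$, $f_E$ is holomorphic on arbitrarily wide neighborhoods of $\T^d$. So $\gamma(E)>0$ for large $|E|$, and there is Anderson localization at those energies. On the other hand, the coefficient of $E^{-|k|-2}$ in the expansion of $G_k$ at infinity is $\frac1\pi(|k|+1)\widehat{\phi^{|k|}}(k)$. Hence
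\[
\max_Y|G_k|\ge\tfrac1\pi|\epsilon|^{|k|}M_0^{-|k|-2}.
\]
Suppose that $\cP$ has full measure in $[0,1]$ and $0<B<\beta$. Then for infinitely many $k$, we have $|\hat f_E(k)|\le\|k\cdot\omega\|\le e^{-B|k|}$ on at least half of $[0,1]$. By Lemma \ref{lprop}, this is impossible if $B>B_0(d,\epsilon)$. So for $B_0<\beta<\infty$, Lemma \ref{lavg} and (\ref{dec}) show that $P_{\rm sc}\ne0$ for a set of phases of positive measure.
\end{rem}

\begin{rem}
For nearest neighbor hopping on $\Z$, every irrational $\omega$ admits phases with pure point spectrum \cite{JL}. Long range hopping can remove all such phases. Let $\phi=\sin2\pi\theta/(2-\cos2\pi\theta)$. With $z=e(\theta)$, the equation $\phi=E+i$ becomes
\[
Ez^2-4(E+i)z+E+2i=0 .
\]
By Rouch\'e's theorem, exactly one root lies in the unit disc. If $E\neq0$, the product of the two roots has modulus greater than one. So (\ref{L}) is attained at a single point for every $E$, and the transition is at $L(E)=\beta$ for every admissible phase.
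\end{rem}

\begin{rem}
The condition $L(E)<R$ in Theorem \ref{t2}(ii) is needed. Let $\phi=(\cos2\pi\theta)\sqrt{2+\cos4\pi\theta}$, for which $R<\infty$. Then $\phi^2$ is a trigonometric polynomial, and
\[
e\big(f_E(\theta)+f_E(\theta+\tfrac12)\big)=\frac{(1+iE)^2+\phi(\theta)^2}{(1-iE)^2+\phi(\theta)^2}.
\]
So the even Fourier coefficients of $f_E$ decay at a rate which tends to infinity with $|E|$. Define $\omega$ by taking the partial quotient $a_{n+1}=1$ when $q_n$ is odd, and $a_{n+1}=\lceil e^{2Rq_n}\rceil$ when $q_n$ is even. Then $\beta=2R$, and Legendre's theorem gives $\|k\omega\|\ge\frac1{4|k|}$ for odd $k$. Hence $\gamma(E)>0$ for large $|E|$, although $L(E)\le R<\beta$.
\end{rem}

\begin{rem}\label{ranosov}
Theorem \ref{t1} is false without (A) or (B). Anosov \cite{A} constructed an irrational $\omega$ and a real analytic $f$ on $\T$ such that $f=Dh$, with $h$ measurable and not integrable. Scale $f$ so that $|f|<\frac12$, and let $\phi=-\tan\pi f$. Then $f_0=f$, and $c=e(h)$ solves (\ref{coh}) with $x=E=0$. So $0$ is an eigenvalue of $H(0)$. If $0$ were in $\cP$, then $D(h-h_0)$ would be constant. By recurrence this constant would be zero, so $h-h_0$ would be constant and $h$ integrable. Thus $0\notin\cP$.
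\end{rem}

\section{Power law hopping}

In this section $\|k\cdot\omega\|\ge c|k|^{-\tau}$ for $k\neq0$. Dirichlet's theorem forces $\tau\ge d$.

We use the following form of Wiener's lemma, which is the convolution case of Jaffard's theorem \cite{Ja}. For $r>d$, the functions with $\sup_k\langle k\rangle^r|\hat w(k)|<\infty$ form a Banach algebra $\mathcal J^r$, and $1/w\in\mathcal J^r$ whenever $w\in\mathcal J^r$ has no zero on $\T^d$. Completeness will be proved by averaging over the phase, as in \cite{JK16}, followed by a continuity argument.

\begin{proof}[Proof of Theorem \ref{t3}(i)]
By the holomorphic functional calculus, $f_E$ and $1/b_E$ are real analytic functions of $E$ with values in $\mathcal J^r$. The points $k\cdot\omega$, $|k|\le N$, are $c(2N)^{-\tau}$-separated in $\T$. Hence
\[
\sum_{0<|k|\le N}\|k\cdot\omega\|^{-1}\le CN^\tau\log(2N).
\]
Summing over dyadic shells, we see that $\cP=\R$ and that $E\mapsto h_E$ is a $C^1$ map into $\cA^s$ for $0\le s<r-\tau$. Since $\mathcal J^r\subset\cA^s$, the same is true of $u_E=e(h_E)/b_E$. So for every compact interval $I=[E',E'']$,
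\begin{equation}\label{unif}
\sum_k\langle k\rangle^s\sup_{E\in I}|\hat u_E(k)|\le\|u_{E'}\|_{(s)}+\int_I\|\partial_Eu_E\|_{(s)}\,dE<\infty .
\end{equation}
By Lemma \ref{leig}, the vectors $\xi^{(n)}=(\pi\kappa'(E_n))^{-1/2}e_nu_{E_n}$ are normalized eigenfunctions with distinct eigenvalues. They have the stated decay by (\ref{unif}).

It remains to prove completeness. For continuous $\chi\ge0$ with compact support,
\begin{equation}\label{pars}
\langle\chi(H(x))e_0,e_0\rangle\ge\sum_n\chi(E_n)|\langle e_0,\xi^{(n)}\rangle|^2=\sum_n\chi(E_n)\frac{|\hat u_{E_n}(-n)|^2}{\pi\kappa'(E_n)} .
\end{equation}
Integrate over $x$, and substitute $E=E_n(x)$ in the $n$-th term. The right side gives $\frac1\pi\int\chi(E)\|u_E\|_2^2\,dE=\int\chi\kappa'\,dE$. By Lemma \ref{lavg}, so does the left side. Thus equality holds in (\ref{pars}) for almost every $x$.

Both sides are continuous on the set of admissible $x$. For the right side this follows from (\ref{unif}). For the left side it follows from strong resolvent continuity, since the finitely supported sequences form a common core. So equality holds for every admissible $x$. Letting $\chi\uparrow1$, we see that $e_0$ lies in the closed span of the $\xi^{(n)}$. Translation by $m$ conjugates $H(x)$ to $H(x+m\cdot\omega)$ and relabels these eigenfunctions. So the same holds for every $e_m$.
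\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}(ii)]
Let $F(t)=\frac1\pi\arctan(E-t)$, and define
\[
[w]=\sum_{k\ne0}\frac{|\hat w(k)|}{\|k\cdot\omega\|}\le C\|w\|_{(\tau)}.
\]
By assumption there is $C_0$ such that $\|k\cdot\omega\|\le C_0|k|^{-r}$ for infinitely many $k$. Among these we choose $k_j$ inductively, with $|k_{j+1}|\ge2|k_j|$. We set
\[
\phi_0=0,\qquad\phi_j=\phi_{j-1}+a_j\cos(2\pi k_j\cdot\theta),\qquad a_j=\|k_j\cdot\omega\|.
\]

Suppose $\phi_{j-1}$ is given. Let $k$ be a large candidate for $k_j$, and let $a=\|k\cdot\omega\|$. The constants $C_j$ below are independent of $k$, of $E\in\R$ and of $|\epsilon|\le j$. By Taylor's formula,
\begin{equation}\label{taylor}
F(\epsilon\phi_j)-F(\epsilon\phi_{j-1})=\sum_{p\ge1}(\epsilon a)^pB_p\cos^p(2\pi k\cdot\theta),\qquad B_p=\frac1{p!}\frac{d^pF}{dt^p}(\epsilon\phi_{j-1}).
\end{equation}
In a complex neighborhood of $\T^d$ where $j|\im\phi_{j-1}|\le\frac14$, Cauchy's estimate gives $|B_p|\le C2^p$. Hence $\|B_p\|_{(2\tau)}\le C_j2^p$. The terms with $p\ge2$ in (\ref{taylor}) therefore have total seminorm $[\,\cdot\,]$ at most
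\[
C_j\sum_{p\ge2}(2ja)^p(1+p|k|)^\tau\le C_j|k|^{\tau-2r}.
\]

For the term $p=1$, we claim that
\[
\|(l\pm k)\cdot\omega\|\ge C^{-1}|l|^{-2\tau}\qquad\text{if }l\ne0\text{ and }l\pm k\ne0 .
\]
If $\|l\cdot\omega\|\ge2a$, this follows from the triangle inequality. Otherwise $c|l|^{-\tau}\le2C_0|k|^{-r}$, so $|k|\le C|l|^2$, and the Diophantine condition for $l\pm k$ gives the claim. Hence
\[
\big[\epsilon a\big(B_1-\hat B_1(0)\big)\cos(2\pi k\cdot\theta)\big]\le C_ja .
\]
Since $2r>\tau$, we can take $k_j=k$ so large that, for all $E\in\R$ and $|\epsilon|\le j$,
\begin{equation}\label{step}
F(\epsilon\phi_j)-F(\epsilon\phi_{j-1})=\epsilon a_j\Big(\int_{\T^d} F'(\epsilon\phi_{j-1})\Big)\cos(2\pi k_j\cdot\theta)+w_j,\qquad[w_j]\le2^{-j}.
\end{equation}

The sequence $\phi_j$ converges uniformly to a real function $\phi$ with $\hat\phi(k)=O(|k|^{-r})$. Fix $\epsilon\ne0$ and $E$, and let $f=F(\epsilon\phi)$. Sum (\ref{step}) over $j>j_0$, where $j_0\ge|\epsilon|$, and note that $[F(\epsilon\phi_{j_0})]<\infty$. We find that $\sum_{k\neq0}|\hat f(k)|/\|k\cdot\omega\|$ converges off the thin set $\{\pm k_j\}$, while
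\[
\frac{|\hat f(k_j)|}{\|k_j\cdot\omega\|}\to\frac{|\epsilon|}{2\pi}\int_{\T^d}\frac{d\theta}{1+(E-\epsilon\phi)^2}>0 .
\]
By Lemma \ref{lthin}, $f$ is not solvable. By Lemma \ref{lcay}, $E$ is not an eigenvalue for any admissible $x$.
\end{proof}

\end{document}
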